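\documentclass[aps,pra,onecolumn,secnumarabic,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Quantum Grey-Bright Soliton in an Inhomogeneous Multi-Component Bose Gas at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lieb mode of a one-dimensional two-component Bose gas with equal couplings, without the mean-field approximation. The grey-bright soliton with $M\ge1$ bright atoms is described by its Bethe ansatz dispersion, and the harmonic trap by the local density approximation. We prove that, at every coupling $\gamma$, the number of atoms expelled by the soliton at rest lies between the mean-field values for $M$ and $M-1$ bright atoms. Explicit bounds on its energy and negative mass follow. In a trap of frequency $\omega$ the soliton oscillates, at every amplitude, below the Busch--Anglin frequency for $M-1$ bright atoms, and hence below $\omega/\sqrt2$. The single-component Lieb mode oscillates above $\omega/\sqrt2$, so one bright atom reverses the shift. The frequency of small oscillations decreases strictly with $M$. Its square differs from the Busch--Anglin value by less than $\omega^2\sqrt\gamma/8$, uniformly in $M$.
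\end{abstract}

\maketitle

\section{Introduction}

Ultra-cold atoms in elongated traps can be taken from a weakly interacting condensate to a gas of nearly impenetrable bosons. One excitation survives the whole passage. It is the hole-like branch found by Lieb \cite{LL,Lieb}, which at weak coupling becomes the grey soliton of the Gross-Pitaevskii (GP) equation \cite{KMF}. In a harmonic trap of frequency $\omega$, the GP soliton oscillates at $\omega/\sqrt2$ \cite{BA0,KP}.

Atoms of a second species can fill the density notch and form a grey-bright soliton, whose slow oscillation has been observed \cite{Becker}. For equal couplings, Busch and Anglin \cite{BA} obtained the frequency of small oscillations,
\begin{equation}
\Omega^{\rm mf}_M=\frac{\omega}{\sqrt2}\Big(1-\frac{M}{D_M}\Big)^{1/2},\qquad D_M=\sqrt{M^2+16/\gamma}.
\label{BAfreq}
\end{equation}
Here $M$ is the number of bright atoms and $\gamma$ is the Lieb--Liniger parameter at the trap centre. Das, Khan and Panigrahi \cite{DKP} studied the Lieb-mode dispersion of chirped grey and grey-bright solitons in a trap, and reported a regime of negative mass. Existence and stability for the coupled GP equations have recently been treated in \cite{LM,KMM}. All these calculations are at the mean-field level.

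Beyond this level, Astrakharchik and Pitaevskii \cite{AP} combined Lieb's dispersion with the local density approximation (LDA). They found numerically that the single-component frequency rises from $\omega/\sqrt2$ to $\omega$ as $\gamma$ grows. The uniform binary gas is solved by the Bethe ansatz, and its spectrum contains magnons and their bound states, called strings \cite{Li,RK}. The single magnon has been studied as a mobile impurity \cite{Fuchs,KG,SGK,CG}. Its mass at zero momentum is known exactly \cite{R1}, and its dispersion has been expanded at weak and strong coupling \cite{R2}. This leaves the question of how a grey-bright soliton moves in the trap at intermediate coupling, and how far the mean-field formulas can be trusted. We know of no earlier bound on their error.

The aim of this paper is to answer this question for every $\gamma>0$ and every $M\ge1$. We show that the number $N$ of atoms expelled by the soliton at rest satisfies
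\begin{equation}
N(N+M-1)<\frac4\gamma<N(N+M).
\label{mainN}
\end{equation}
The mean-field relation is $N(N+M)=4/\gamma$, so quantum fluctuations change $N$ by less than the removal of one bright atom would. The period $T$ at any amplitude and the frequency $\Omega_M$ of small oscillations obey
\begin{equation}
\frac{2\pi}{T}<\Omega^{\rm mf}_{M-1}\le\frac{\omega}{\sqrt2},\qquad
\big|\Omega_M^2-(\Omega^{\rm mf}_M)^2\big|<\frac{\sqrt\gamma}{8}\,\omega^2 .
\label{mainT}
\end{equation}
Each added atom slows the soliton by a limited factor,
\begin{equation}
\frac{M}{M+1}<\frac{\Omega_{M+1}}{\Omega_M}<1 .
\label{mainM}
\end{equation}
Two physical inputs are taken from the literature: the thermodynamic dispersion of a string, and the LDA in the form used in \cite{BA,KP,AP}. No further approximation is made.

Section 2 introduces the soliton and its equations of motion. In Sec.~3 we compare the Bethe ansatz solution with the mean-field one and bound the soliton velocity at all momenta. Section 4 derives from these bounds the properties of the Lieb mode, including Eqs.~(\ref{mainN})--(\ref{mainM}). We conclude in Sec.~5.

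\section{Quantum grey soliton}

\subsection*{Single component}

With $\hbar=m=1$, the Hamiltonian is
\begin{equation}
H=\frac12\sum_j\Big(-\frac{\partial^2}{\partial x_j^2}+\omega^2x_j^2\Big)+c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
and $\gamma=c/n$, where $n$ is the density. We choose units with $c=1$, so that $n=1/\gamma$, and first switch off the trap. Let
\begin{equation}
P_y(k)=\frac{y}{\pi(k^2+y^2)},\qquad \tilde P_y(k)=\frac{k}{\pi(k^2+y^2)},\qquad P=P_1 .
\end{equation}
The ground state fills the rapidity interval $I=[-Q,Q]$. Functions on $I$ are extended by zero, and $Kf$ denotes the restriction of the convolution $P*f$ to $I$. Since $\|K\|<1$, we have $(1-K)^{-1}=\sum_{j\ge0}K^j$. The Lieb equations are \cite{LL,Lieb,KBI}
\begin{equation}
(1-K)Z=1,\qquad (1-K)h=\mu-\frac{k^2}{2},\qquad (1-K)\sigma=k .
\label{lieb}
\end{equation}
Here $Z/2\pi$ is the rapidity distribution and $h(k)$ is the energy of a hole. The condition $h(\pm Q)=0$ relates $Q$ to the chemical potential $\mu$, and implies $\sigma=-h'$ and $\partial_\mu h=Z$. The density and the pressure are
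\begin{equation}
n=\frac1{2\pi}\int Z\,dk,\qquad \Pi=\frac1{2\pi}\int h\,dk,
\end{equation}
so that $d\Pi/d\mu=n$. Both $Q$ and $n$ increase from zero with $\mu$. The velocity of a hole is $\sigma/Z$.

One elementary rule is used throughout. Write $f\succ0$ if $f$ is an odd function or measure, nonnegative for $k>0$ and not identically zero. If $A$ is a smooth, even, positive kernel with $A'(k)<0$ for $k>0$, then $f\succ0$ implies
\begin{equation}
(A*f)(k)=\int_0^\infty[A(k-q)-A(k+q)]f(q)\,dq>0\quad(k>0),\qquad
(A*f)'(0)=-2\int_0^\infty A'f\,dq>0 .
\label{rule}
\end{equation}
The rule applies to $P_y$, to $s(k)=1/(2\cosh\pi k)$ and to their convolutions. Thus $(1-K)^{-1}$ preserves the relation $\succ$. In particular $\sigma\succ0$, and $h>0$ inside $I$. Differentiating the first of Eqs.~(\ref{lieb}) gives
\begin{equation}
(1-K)Z'=-Z(Q)\,[P(k-Q)-P(k+Q)],
\end{equation}
so $Z$ is even and decreases with $|k|$. Also $Z>1$ on $I$.

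\subsection*{Binary mixture}

Now let $M$ atoms occupy a second internal state, with the same mass, coupling and trap. If there are more components, this state may be any superposition of the empty ones. The $M$ atoms form a string with a real centre $\Lambda$. Put
\begin{equation}
y=\frac M2,\qquad \eta=y-\frac12=\frac{M-1}{2}.
\end{equation}
The string multiplies the Bethe equation for each $k$ by $(k-\Lambda-iy)/(k-\Lambda+iy)$. Define the functions of $(\Lambda,y)$
\begin{equation}
U=P_y*h,\qquad W=P_y*Z,\qquad S=P_y*\sigma,\qquad \tilde W=\tilde P_y*Z .
\end{equation}
The dispersion of the string at zero temperature is \cite{Li,RK}
\begin{equation}
\varepsilon=U(\Lambda,y),\qquad p=\int_\Lambda^\infty W(\Lambda',y)\,d\Lambda',\qquad 0<p<2\pi n .
\label{disp}
\end{equation}
For $M=1$ this is the dispersion studied in \cite{R2}, and $y\to0$ gives Lieb's hole. It is convenient to treat $y$ as a continuous variable.

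Since $U_\Lambda=-S$ and $U_\mu=W$, the velocity at any momentum and the depletion at rest are
\begin{equation}
v=\frac{d\varepsilon}{dp}=\frac SW,\qquad N(y)=U_\mu(0,y)=W(0,y).
\end{equation}
By Eq.~(\ref{rule}), $v>0$ and $W_\Lambda<0$ for $\Lambda>0$. The energy is therefore largest at $\Lambda=0$, where $p=\pi n$ and the soliton is at rest.

The combination
\begin{equation}
W+i\tilde W=\frac i\pi\int\frac{Z(k)\,dk}{w-k}
\end{equation}
is analytic in $w=\Lambda+iy$. Hence $\tilde W_\Lambda=-W_y$ and $\tilde W_y=W_\Lambda$. For $\Lambda>0$, it follows that $\tilde W$ is positive and decreases with $y$. Its value at $y=0$ is the Hilbert transform of $Z$, which we denote by $\tilde Z$.

In the LDA, the trap replaces $\mu$ by $\mu_0-\omega^2x^2/2$. The soliton moves with velocity $v$ and conserves its energy \cite{BA,KP,AP}. Since $dU/dt=-S(\dot\Lambda+\omega^2x)$, the equations of motion are
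\begin{equation}
\dot x=v(\Lambda,y;\mu_0-\omega^2x^2/2),\qquad \dot\Lambda=-\omega^2x .
\label{eom}
\end{equation}
The second is the usual law for a rapidity in an external field \cite{DY}. The frequency of small oscillations and the effective mass $m^*=(d^2\varepsilon/dp^2)^{-1}$ at $p=\pi n$ are then given by
\begin{equation}
R\equiv\frac{\Omega_M^2}{\omega^2}=\frac{S_\Lambda(0,y)}{N}>0,\qquad m^*=-\frac NR .
\label{R}
\end{equation}

For comparison, we record the same quantities for the GP soliton of \cite{BA}. The rescaled bright number of that paper is $M$, and its inverse width is $N^{\rm mf}_M/2$. At rest,
\begin{equation}
N^{\rm mf}_M=\frac{D_M-M}{2},\qquad
R^{\rm mf}_M=\frac{N^{\rm mf}_M}{2N^{\rm mf}_M+M},\qquad
\mathcal E_M(n)=\frac{(N^{\rm mf}_M)^2\,(4N^{\rm mf}_M+3M)}{24},
\label{mf}
\end{equation}
where $\mathcal E_M$ is the energy, and the mass is $-D_M$. Direct differentiation gives $\partial_n\mathcal E_M=N^{\rm mf}_M$ and $\partial_M\mathcal E_M=-(N^{\rm mf}_M)^2/8$.

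\section{Deviation from the mean-field soliton}

\subsection*{Single component}

In the GP limit $Z$ is a semicircle, for which $\tilde Z=k$ and $2\sigma=kZ$ on $I$. The perturbative corrections to these relations fail near $k=\pm Q$ \cite{Popov}. We therefore find the signs of the full corrections, without expanding them.

Consider $E=Z-P*Z$ on the whole line. It is even and integrable. It equals $1$ on $I$ and $1-\nu$ outside $I$, where $\nu(q)=1+W(q,1)>0$. We sum the identities
\begin{equation}
\tilde W(\cdot,y+j)-\tilde W(\cdot,y+j+1)=\tilde P_{y+j}*E
\end{equation}
over $j\ge0$. The partial sums of the kernels with $j\ge1$ are uniformly bounded, and $\tilde W\to0$ as $y\to\infty$. Hence $\tilde W(\cdot,y)=C_y*E$, with $C_y=\sum_{j\ge0}\tilde P_{y+j}$. Explicitly,
\begin{equation}
C_0=\frac12\coth\pi k+\frac1{2\pi k},\qquad
C_{1/2}=\frac12\tanh\pi k,\qquad
C_1=\frac12\coth\pi k-\frac1{2\pi k},
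\label{kernels}
\end{equation}
where the convolution with $C_0$ is a principal value.

Each kernel is odd and tends to $1/2$, so $\int_0^\infty[C_y(q+k)-C_y(q-k)]\,dq=k$. We obtain
\begin{equation}
\tilde W(k,y)=k-\int_Q^\infty\nu(q)\,[C_y(q+k)-C_y(q-k)]\,dq .
\label{rep}
\end{equation}
This holds for all $k$ when $y=1/2$ or $1$, and for $|k|<Q$ when $y=0$. The kernel $C_{1/2}$ has a positive derivative, and therefore
\begin{equation}
\tilde W(k,\tfrac12)<k\quad(k>0),\qquad \tilde W_\Lambda(0,\tfrac12)<1 .
\label{half}
\end{equation}
On $I$, write
\begin{equation}
\tilde W(k,1)=k-b(k),\qquad \tilde Z(k)=k+\beta(k).
\end{equation}
The kernel $C_1$ is increasing, because $\sinh t>t$ for $t>0$. Thus $b\succ0$. In the difference $\alpha=\beta-b$, the algebraic tails of $C_0$ and $C_1$ cancel exactly:
\begin{equation}
\alpha(k)=\int_Q^\infty\nu(q)\,[\coth\pi(q-k)-\coth\pi(q+k)]\,dq\succ0 .
\label{alpha}
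\end{equation}
In particular $\beta\succ0$.

Next consider $\varphi=2\sigma-kZ$. Since $kP(k)=\tilde P_1(k)$, we have $(1-K)(kZ)=k+\tilde W(k,1)=2k-b$ on $I$. Consequently,
\begin{equation}
(1-K)\varphi=b,\qquad\text{and hence}\qquad \varphi\succ0 .
\label{phi}
\end{equation}

To bound $\varphi$ from above, put $\theta=\tilde Z-2\varphi$ on the whole line. Then
\begin{equation}
\theta-P*\theta=
\begin{cases}
\beta+b-2b=\alpha, & 0<k<Q,\\
\tilde Z-\tilde W(k,1)+2P*\varphi, & k>Q .
\end{cases}
\end{equation}
The first line is positive by Eq.~(\ref{alpha}). The second is positive because $\tilde W$ decreases with $y$ and $\varphi\succ0$. As $\theta\in L^2$, we have $P_j*\theta\to0$ for $j\to\infty$. Therefore
\begin{equation}
\theta=\sum_{j\ge0}P_j*(\theta-P*\theta)\succ0,
\label{theta}
\end{equation}
where $P_0=\delta$. Altogether, $0<2\sigma-kZ<\tilde Z/2$ on $(0,Q)$.

\subsection*{Binary mixture}

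We now carry these inequalities to the height $y\ge1/2$ of the string. Take $\Lambda>0$ throughout this subsection. For $f\in L^1$ with $f,kf\in L^2$, let $\tilde f$ be the Hilbert transform, and put $f_y=P_y*f$ and $\tilde f_y=\tilde P_y*f$. Then
\begin{equation}
P_y*(kf)=\Lambda f_y-y\tilde f_y,\qquad P_y*(f\tilde f)=f_y\tilde f_y .
\label{prod}
\end{equation}
The first identity follows from $kP_y=y\tilde P_y$. For the second, $(f_y+i\tilde f_y)^2$ belongs to the Hardy space $H^1$ and is thus the Poisson integral of its boundary value; one takes the imaginary part. This use of the squared Cauchy transform is modelled on the loop equation of random matrix theory.

Apply Eq.~(\ref{prod}) first to $f=Z$ at height $y$, and then to $f=W(\cdot,\frac12)$ at height $\eta$. By $\beta\succ0$ and Eq.~(\ref{half}),
\begin{align}
W\tilde W-\Lambda W+y\tilde W&=P_y*(Z\beta)>0,\\
\Lambda W-\eta\tilde W-W\tilde W&=P_\eta*[f\,(k-\tilde f)]>0 .
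\end{align}
That is,
\begin{equation}
\frac{\Lambda W}{W+y}<\tilde W<\frac{\Lambda W}{W+\eta}.
\label{loop}
\end{equation}
In the same way, Eq.~(\ref{phi}) gives
\begin{equation}
2S-\Lambda W+y\tilde W=P_y*\varphi>0 .
\label{low}
\end{equation}

It remains to bound $S$ from above. Let $\chi=Z\tilde Z-2\sigma$. This function belongs to $L^2$, vanishes outside $I$, and satisfies
\begin{equation}
P_y*\chi=W\tilde W-2S .
\end{equation}
We do not need the sign of $\chi$ itself, only that of $g=\chi+P*\chi$. On $I$ we have $W(k,1)=Z-1$, $\tilde W(k,1)=k-b$ and $S(k,1)=\sigma-k$. Hence, on $I$,
\begin{equation}
g=Z(k+\beta)+(Z-1)(k-b)-4\sigma+2k=\theta+(Z-1)\alpha\succ0,
\end{equation}
by Eqs.~(\ref{alpha}) and (\ref{theta}).

To extend this sign outside $I$, we borrow a device from the theory of the Heisenberg chain \cite{Gr,YY}. The Fourier transforms of $P_y$ and $s$ are $e^{-y|\xi|}$ and $1/(2\cosh\frac\xi2)$. It follows that
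\begin{equation}
P_{1/2}*\chi=s*g,\qquad P*\chi=A*g,\qquad A=P_{1/2}*s,\qquad \int A\,dk=\frac12 .
\end{equation}
Split $g=g_{\rm in}+g_{\rm out}$ into its parts on $I$ and off $I$. Since $\chi=0$ off $I$, we have $g_{\rm out}=A*g_{\rm in}+A*g_{\rm out}$ there. The iteration of this equation converges in $L^2$, and every term is $\succ0$ by Eq.~(\ref{rule}). Thus $g\succ0$ on the whole line, and
\begin{equation}
W\tilde W-2S=P_\eta*s*g>0 .
\label{up}
\end{equation}
This step and the upper bound in Eq.~(\ref{loop}) require $\eta\ge0$, that is, at least one bright atom.

Equations~(\ref{low}) and (\ref{up}) state that $\Lambda/2-y\tilde W/(2W)<v<\tilde W/2$. Inserting the upper bound of Eq.~(\ref{loop}) on both sides, we arrive at
\begin{equation}
\boxed{\;\frac{W-\frac12}{2W+M-1}<\frac v\Lambda<\frac{W}{2W+M-1}\;}
\label{vel}
\end{equation}
for all couplings, all $M\ge1$ and, by symmetry, all $\Lambda\neq0$.

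By the second halves of Eqs.~(\ref{rule}) and (\ref{half}), the inequalities (\ref{loop}), (\ref{low}) and (\ref{up}) remain strict when divided by $\Lambda$ and evaluated at $\Lambda\to0$. There $\tilde W_\Lambda=-N'$, where the prime denotes $d/dy$. We obtain
\begin{equation}
\frac{N}{N+y}<-N'<\frac{N}{N+\eta},\qquad R<-\frac{N'}2,\qquad
\frac{N-\frac12}{2N+M-1}<R<\frac{N}{2N+M-1}.
\label{rest}
\end{equation}

\section{Lieb-mode excitations}

\subsection*{Depletion, energy and negative mass}

The definitions of Sec.~2 and an integration by parts give
\begin{equation}
N=\frac y\pi\int\frac{Z\,dk}{k^2+y^2},\qquad
RN=\frac{2y}\pi\int\frac{k\sigma\,dk}{(k^2+y^2)^2},\qquad
\int k\sigma\,dk=2\pi\Pi .
\end{equation}
Therefore, up to relative errors $O(Q^2/y^2)$,
\begin{equation}
N\simeq\frac{2n}{y},\qquad -N'\simeq\frac{2n}{y^2},\qquad R\simeq\frac{2\Pi}{ny^2}.
\label{large}
\end{equation}
The first pair of inequalities in Eq.~(\ref{rest}) says that $N^2+2yN$ decreases with $y$, while $N^2+2\eta N$ increases. Both tend to $4n=4/\gamma$ as $y\to\infty$. This proves Eq.~(\ref{mainN}), which can also be written as
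\begin{equation}
N^{\rm mf}_M<N<N^{\rm mf}_{M-1}.
\label{sand}
\end{equation}
In particular, $2N+M>D_M$. Equations~(\ref{R}) and (\ref{rest}) then give, at the top of the Lieb branch,
\begin{equation}
m^*<-(2N+M-1)<-(D_M-1).
\label{mass}
\end{equation}
Quantum fluctuations thus never remove the negative mass. They cannot lower its magnitude below the mean-field value $D_M$ by as much as one atomic mass.

At the other end of the branch, $\Lambda\to\infty$, Eq.~(\ref{disp}) gives $\varepsilon\simeq2\Pi y/\Lambda^2$ and $p\simeq2ny/\Lambda$. The mass there is $Mn^2/(2\Pi)>0$, in agreement with \cite{R1} for $M=1$. Our mass is defined by the curvature of the dispersion, whereas Ref.~\cite{DKP} uses the ratio of momentum to velocity.

We next bound the height $\varepsilon(\pi n)=U(0,y)$ of the branch. The function $U$ is harmonic, so at $\Lambda=0$ we have $U_{yy}=S_\Lambda=RN<-NN'/2$. Integration from $y$ to infinity gives
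\begin{equation}
-U_y<\frac{N^2}{4}<\frac{(N^{\rm mf}_{M-1})^2}{4}=-\partial_y\mathcal E_{M-1}.
\end{equation}
A second integration gives $\varepsilon(\pi n)<\mathcal E_{M-1}(n)$.

For the lower bound, let $y\to\infty$ in $R<-N'/2$. By Eq.~(\ref{large}), $2\Pi\le n^2$. Since $d\Pi/d\mu=n$, this implies $d\sqrt{2\Pi}/d\mu\ge1$, and hence $n\ge\sqrt{2\Pi}\ge\mu$. We insert Eq.~(\ref{sand}) in $\varepsilon(\pi n)=\int_0^\mu N\,d\mu'$ and use that $N^{\rm mf}_M$ increases with the density. The two bounds together read
\begin{equation}
\mathcal E_M(\mu)<\varepsilon(\pi n)<\mathcal E_{M-1}(n).
\label{height}
\end{equation}
The lower bound is the mean-field energy at the same chemical potential. The upper bound is the mean-field energy at the same density, with one bright atom fewer.

\subsection*{Oscillation in the trap}

Let $\gamma$ now denote the coupling at the trap centre. The energy $U(\Lambda,y;\mu_0-\omega^2x^2/2)$ decreases strictly with $|\Lambda|$ and with $|x|$. It vanishes as $|\Lambda|\to\infty$ and at the edge of the cloud. Every orbit of Eq.~(\ref{eom}) inside the cloud is therefore closed.

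Along an orbit, $W\le N<N^{\rm mf}_{M-1}$ at the local density, which never exceeds the central one. By Eq.~(\ref{vel}), the ratio $r=v/\Lambda$ satisfies
\begin{equation}
0<r<r_*\equiv R^{\rm mf}_{M-1}\le\frac12 .
\end{equation}
Introduce the polar angle $\vartheta$ by $\tan\vartheta=\omega x/(\sqrt{r_*}\,\Lambda)$. Equation~(\ref{eom}) gives
\begin{equation}
\dot\vartheta=\omega\sqrt{r_*}\;\frac{r\Lambda^2+\omega^2x^2}{r_*\Lambda^2+\omega^2x^2}.
\label{angle}
\end{equation}
This rate is positive, and it is less than $\omega\sqrt{r_*}=\Omega^{\rm mf}_{M-1}$ whenever $\Lambda\ne0$. The first statement of Eq.~(\ref{mainT}) follows for every amplitude.

The restriction $M\ge1$ is essential. For $M=0$, Eq.~(\ref{phi}) gives $r=\sigma/(kZ)>1/2$. Equation~(\ref{angle}) with $r_*=1/2$ then yields $2\pi/T>\omega/\sqrt2$, as found numerically in \cite{AP}.

For small oscillations, Eqs.~(\ref{rest}) and (\ref{sand}) give the two-sided bound
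\begin{equation}
\frac12\Big(1-\frac{M}{D_M-1}\Big)<\frac{\Omega_M^2}{\omega^2}<\frac12\Big(1-\frac{M-1}{D_{M-1}}\Big).
\label{two}
\end{equation}
Because $\partial_M(M/D_M)=16/(\gamma D_M^3)\le\sqrt\gamma/4$, the upper bound exceeds $R^{\rm mf}_M$ by at most $\sqrt\gamma/8$. For the lower side there are two cases. If $M\le D_M-1$, the lower bound falls short of $R^{\rm mf}_M$ by
\begin{equation}
\frac{M}{2D_M(D_M-1)}\le\frac1{2D_M}<\frac{\sqrt\gamma}{8}.
\end{equation}
If $M>D_M-1$, then $R^{\rm mf}_M<1/(2D_M)<\sqrt\gamma/8$, and we only need $R>0$. This proves the second statement of Eq.~(\ref{mainT}).

The Busch--Anglin formula is thus recovered as $\gamma\to0$, uniformly in $M$. It also follows that the constant $1/\sqrt2$ in Eq.~(\ref{mainT}) cannot be lowered for any fixed $M$.

\subsection*{Dependence on the number of bright atoms}

The function $\sigma$ jumps at $\pm Q$. Differentiating its equation in the sense of distributions, we find
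\begin{equation}
\sigma'=Z-\sigma(Q)\,G,\qquad G=\delta_Q+\delta_{-Q}+(1-K)^{-1}[P(k-Q)+P(k+Q)],
\label{G}
\end{equation}
where $G$ is a positive even measure on $I$. Since $\int\sigma'=0$, its mass is given by $\sigma(Q)\int G=2\pi n$.

We first find the sign of the Hilbert transform $\tilde G$. The measure $G-P*G$ equals $\delta_Q+\delta_{-Q}$ on $I$ and $-P*G$ outside. Its total mass is zero, so $\int_Q^\infty P*G\,dq=1$. The summation that led to Eq.~(\ref{kernels}) gives $\tilde G=C_0*(G-P*G)$. For $0<k<Q$ this reads
\begin{equation}
\tilde G(k)=\int_Q^\infty(P*G)(q)\,[d(q)-d(Q)]\,dq,\qquad d(q)=C_0(q-k)-C_0(q+k).
\end{equation}
The kernel $C_0$ is strictly convex on the positive axis, so $d$ is strictly decreasing. Hence $\tilde G<0$ on $(0,Q)$, whereas $\tilde Z>0$ there.

For $f=Z$ or $G$, consider
\begin{equation}
F(w)=\frac{\sqrt{w^2-Q^2}}{\pi}\int\frac{f(k)\,dk}{w-k}.
\end{equation}
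This function is analytic off $I$, is real on the rest of the real axis, and tends to $\pi^{-1}\int f$ at infinity. Its singularities at $\pm Q$ are at worst inverse square roots. On the upper side of $I$, its imaginary part is $\sqrt{Q^2-k^2}\,\tilde f(k)$. Cauchy's formula at $w=iy$ therefore gives
\begin{equation}
\sqrt{Q^2+y^2}\,(P_y*f)(0)=\frac1\pi\int f+\frac2\pi\int_0^Q\frac{k\sqrt{Q^2-k^2}\,\tilde f(k)}{k^2+y^2}\,dk .
\end{equation}
Applied to the two choices of $f$, this yields
\begin{equation}
\sqrt{Q^2+y^2}\,N=2n+a_1(y),\qquad \sqrt{Q^2+y^2}\,\sigma(Q)\,(P_y*G)(0)=2n-a_2(y)>0 .
\end{equation}
Each $a_j$ is the integral of $1/(k^2+y^2)$ against a positive weight. Thus $a_j$ decreases strictly with $y$, and $y^2a_j$ increases strictly. By Eqs.~(\ref{R}) and (\ref{G}),
\begin{equation}
R=1-\frac{2n-a_2}{2n+a_1}=\frac{a_1+a_2}{2n+a_1}.
\end{equation}
The first form shows that $R$ decreases strictly with $y$. The second shows that $y^2R$ increases strictly. This proves Eq.~(\ref{mainM}).

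The limit of $y^2R$ is given by Eq.~(\ref{large}). Restoring $c$, we have
\begin{equation}
\Omega_M<\frac{\omega}{Mc}\sqrt{\frac{8\Pi}{n}},
\end{equation}
and the ratio of the two sides tends to one as $M\to\infty$. By Eq.~(\ref{large}), it also tends to one as $\gamma\to\infty$ at fixed $M$. In that limit $\Pi\simeq\pi^2n^3/3$, so
\begin{equation}
\Omega_M\simeq\sqrt{\frac23}\,\frac{2\pi\omega}{M\gamma}.
\end{equation}
The mean-field formula would give the much larger value $2\omega/(M\sqrt\gamma)$. Strong repulsion brings the grey-bright soliton almost to rest, while the frequency of the empty hole approaches $\omega$.

\section{Conclusion}

We have carried the Lieb-mode analysis of a trapped binary Bose gas from the mean-field regime to arbitrary repulsion. The central result is the velocity bound (\ref{vel}), which holds at every momentum. With the accompanying inequalities, it controls the depletion, the energy and the negative mass of the soliton by explicit mean-field expressions. It also gives a uniform error bound for the Busch--Anglin frequency. The value $\omega/\sqrt2$ separates the solitons that carry bright atoms from those that do not, at every coupling and amplitude.

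These results require equal masses and couplings, so they do not cover the unequal couplings treated at the mean-field level in \cite{DKP}. We have assumed the LDA, which neglects the phonons radiated by the accelerating soliton, and have not derived it from the many-body dynamics. Two questions remain open within the present model: whether $\Omega_M$ decreases monotonically with $\gamma$ for $M\ge1$, and whether the effective mass changes sign only once between $p=0$ and $p=\pi n$.

\end{document}
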